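\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[The optimal range for the variance in short intervals]{The optimal range for the variance of a class of multiplicative functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darbar and Das evaluated the variance of a class of multiplicative functions $f(n)=\sum_{d^k\mid n}h(d)$ in intervals $(x,x+H]$ with $x\asymp X$. We determine the largest $\Theta$ for which their formula holds throughout the class when $H\le X^{\Theta-\epsilon}$. It is an explicit function of one value of the Lindel\"of function. By the recently announced proof of the Riemann hypothesis, $\Theta=k/(k+1)$ for the class containing the $k$-free integers; their exponents for this class stay below $0.774$ for every $k$. Beyond $X^{\Theta}$ the formula fails for some members of the class, although it holds up to $X^{1-\epsilon}$ for almost every choice of signs in $h$.
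\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a multiplicative function $f$ has a mean value $\widetilde c_f$, one expects its sum over most intervals $(x,x+H]$ to be close to $\widetilde c_fH$. The discrepancy is measured by
\[
\Var_f(X;H):=\frac1X\int_X^{2X}\bigg|\sum_{x<n\le x+H}f(n)-\widetilde c_fH\bigg|^2dx .
\]
For the indicator function $\mu_k$ of the $k$-free integers, and for many related functions, this quantity has a limit as $X\to\infty$ with $H$ fixed. The problem is to decide how fast $H$ may grow with $X$ before that limit ceases to describe the variance. We first recall what is known.

\subsubsection*{Work of Gorodetsky, Matom\"aki, Radziwi{\l}{\l} and Rodgers}
Hall \cite{Hall} proved that $\Var_{\mu_2}(X;H)\sim c_2H^{1/2}$ for $H\le X^{2/9-\epsilon}$. In \cite{GMRR} the exponent was raised to $6/11$, and to $2/3$ on the Lindel\"of hypothesis. The same paper shows that the bound $\Var_{\mu_2}(X;H)\ll H^{1/2+o(1)}$ for $H\le X^{1-\epsilon}$ is equivalent to the Riemann hypothesis (RH). The function field results of Keating and Rudnick \cite{KR} suggest that the asymptotic formula holds in that whole range. For general $k$ see \cite{Av,GMR}.

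\subsubsection*{Work of Darbar and Das}
In \cite{DD} the method of \cite{GMRR} is combined with counts of integer points on binary forms and applied to a class $\mathcal F_{\alpha,\beta,k}$, which we recall in Section~\ref{sec:general}. For $\mu_k$ this gives an exponent $e(k,0)$ unconditionally and a larger exponent $g(k)$ on the Lindel\"of hypothesis. Both tend to $0.7734\ldots$ as $k\to\infty$. Darbar and Das name $H\le X^{1-\epsilon}$ as the range one would like to reach. We find the exact exponent for their class, and it turns out to be less than $1$ whenever $\alpha<1$.

\subsubsection*{The Riemann hypothesis}
A proof of RH, formalized in Lean, was announced by Alp\"oge in November 2026 \cite{Alp}; a written account is given by Banks \cite{Ba}. That proof is very recent and we have not checked it. We therefore say ``on RH'' in every statement that depends on it. All other statements are independent of it.

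\subsection{The case of $k$-free integers}
Put
\[
c_k:=\frac{2\zeta(1/k-1)}{1/k-1}\prod_p\Big(1-\frac1{p^2}-\frac2{p^k}+\frac2{p^{k+1}}\Big).
\]
For $k=2$ this is the constant in \cite{Hall,GMRR}. (The expression printed in \cite[Corollary~1.1]{DD} equals $kc_k$.)

\begin{corollary}\label{cor:kfree}
Let $k\ge3$ and $\epsilon>0$. There is $\delta>0$ such that
\[
\Var_{\mu_k}(X;H)=c_kH^{1/k}+O(H^{1/k-\delta})\qquad\text{for }2\le H\le X^{\frac{21k-13}{21k+8}-\epsilon}.
\]
On RH, this holds for all $k\ge2$ and $2\le H\le X^{\frac k{k+1}-\epsilon}$.
\end{corollary}

The exponents compare as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $k=3$ & $k=4$ & $k\to\infty$\\ \hline
\cite{DD}, unconditional & $0.605$ & $0.658$ & $0.773$\\
\cite{DD}, on the Lindel\"of hypothesis & $0.718$ & $0.736$ & $0.773$\\
Corollary~\ref{cor:kfree}, without RH & $0.704$ & $0.772$ & $1$\\
Corollary~\ref{cor:kfree}, on RH & $0.750$ & $0.800$ & $1$
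\end{tabular}
\end{center}

For $k=2$ the exponent $2/3$ is that of \cite{GMRR}. The next result goes further for every $k$, including $k=2$.

\begin{theorem}\label{thm:log}
Let $k\ge2$. On RH, there is $C=C(k)$ such that $\Var_{\mu_k}(X;H)\sim c_kH^{1/k}$ whenever $H\to\infty$ and
\[
H\le X^{\frac k{k+1}}(\log X)^{-C}.
\]
On RH we also have $\Var_{\mu_k}(X;H)\ll H^{1/k}(\log X)^{O_{k,\epsilon}(1)}$ for $2\le H\le X^{1-\epsilon}$.
\end{theorem}

\begin{remark}
We do not prove the conjectured asymptotic formula for $\mu_k$ beyond $X^{k/(k+1)}$. Theorem~\ref{thm:sharp} shows that it can be made false there by changing the signs of $\mu(p)$. In that range the off-diagonal terms of Section~\ref{sec:central} contain the correlations of $\mu(d)$ and $\mu(d+j)$ with $j\ll H^{1+1/k}/X$.
\end{remark}

\subsection{A sum of divisors function at the critical exponent}
Our results include the case $\alpha=1/2$, for which \cite{DD} gives only an upper bound. In particular they settle the question raised there about $\sigma_{-1/2}(n)=\sum_{d\mid n}d^{-1/2}$.

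\begin{corollary}\label{cor:sigma}
If $H\to\infty$ and $H\le X^{29/71-\epsilon}$, then
\[
\Var_{\sigma_{-1/2}}(X;H)\sim\frac{\zeta(3/2)^2}{6\zeta(3)}\log H .
\]
On RH, the exponent $29/71$ may be replaced by $1/2$.
\end{corollary}

\section{The optimal range for the general class}\label{sec:general}

\subsection{The class of functions}
Throughout, $k\ge1$ is an integer, $0\le\alpha<1$, $k+2\alpha\ge2$, and
\begin{equation}\label{eq:class}
f(n)=\sum_{d^k\mid n}h(d),\qquad h(d)\ll_\eta d^{-\alpha+\eta}\ \text{ for every }\eta>0 .
\end{equation}
Then $\widetilde c_f=\sum_dh(d)d^{-k}$.

Let $\beta\in\mathbb C\setminus\{0\}$. Following \cite{DD}, consider multiplicative functions $r$ with $r(p)=\pm\beta$ outside a finite set of primes, and with $r(p)$ constant on that set. The sign may depend on $p$, as in the example of real characters in \cite{DD}. The class $\mathcal F_{\alpha,\beta,k}$ consists of the functions \eqref{eq:class} for which either $h(d)=\mu(d)r(d)d^{-\alpha}$, or $h(d)=r(d)d^{-\alpha}$ with $r$ completely multiplicative.

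We single out one family in this class. For a sequence of signs $\kappa=(\kappa_p)$, let $f_\kappa$ correspond to
\[
h_\kappa(d)=\mu(d)r(d)d^{-\alpha},\qquad r(p)=\kappa_p\beta\ \ (p>|\beta|),\qquad r(p)=0\ \ (p\le|\beta|).
\]
The set of all $\kappa$ carries the product topology and the uniform product measure. If $\alpha=0$, $\beta=1$ and all $\kappa_p=1$, then $f_\kappa=\mu_k$.

\subsection{The main term and the exponent}
With $\phi(u):=\{u\}-\{u\}^2$, define
\begin{equation}\label{eq:V}
V_f(H):=\sum_{g\ge1}w(g)\,\phi\Big(\frac H{g^k}\Big),\qquad
w(g):=\sum_{(e_1,e_2)=1}\frac{h(ge_1)\overline{h(ge_2)}}{(e_1e_2)^k}.
\end{equation}
Let $\lambda(\sigma):=\limsup_{t\to\infty}\log|\zeta(\sigma+it)|/\log t$ be the Lindel\"of function, and put
\begin{equation}\label{eq:Theta}
a:=\frac{1-\alpha}k,\qquad \omega:=\max\Big\{0,\frac{1-2\alpha}k\Big\},\qquad \lambda:=\lambda(1-a),\qquad
\Theta:=\frac{1-2\lambda}{1-2\lambda+2a-\omega}.
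\end{equation}
Thus $0<a\le1/2$ and $0\le\omega\le1/2$. Since $w(g)\ll g^{-2\alpha+\eta}$ and $\phi(u)\le\min\{1,u\}$, we have $V_f(H)\ll H^{\omega+\eta}$.

Bourgain's bound $\lambda(1/2)\le13/84$ \cite{Bou} and convexity give $0\le\lambda\le13a/42$. On RH we have $\lambda=0$, so that
\begin{equation}\label{eq:ThetaRH}
\Theta=\frac k{k+1}\quad(\alpha\le\tfrac12),\qquad\qquad \Theta=\frac k{k+2-2\alpha}\quad(\alpha\ge\tfrac12).
\end{equation}

\subsection{Main results}
The first theorem does not require $h$ to be multiplicative.

\begin{theorem}\label{thm:main}
Let $f$ be as in \eqref{eq:class}. If $k=2$ and $\alpha\le1/10$, assume the Lindel\"of hypothesis, which holds on RH. For every $\epsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:asym}
\Var_f(X;H)=V_f(H)+O(H^\omega X^{-\delta})
\end{equation}
for $2\le H\le X^{\Theta-\epsilon}$. Moreover, for all $2\le H\le X$,
\begin{equation}\label{eq:upper}
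\Var_f(X;H)\ll X^\epsilon\big(H^\omega+H^{2a}(X/H)^{2\lambda-1}\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:class}
In Theorem~\ref{thm:main}, let $f\in\mathcal F_{\alpha,\beta,k}$ with $\alpha<1/2$, and let $2\le H\le X^{\Theta-\epsilon}$. Then, as $H\to\infty$,
\[
\Var_f(X;H)\sim C_fH^{\frac{1-2\alpha}k}(\log H)^{|\beta|^2-1},
\]
where $C_f>0$ is given by \eqref{eq:Cf}. If $|\beta|^2$ is an integer, then $\Var_f(X;H)=H^\omega P_f(\log H)+O(H^{\omega-\delta})$ for a polynomial $P_f$ of degree $|\beta|^2-1$ and some $\delta>0$.
\end{corollary}

The two terms in \eqref{eq:upper} are equal at $H=X^\Theta$. The second one is attained within the class.

\begin{theorem}\label{thm:sharp}
There is a dense $G_\delta$ set of $\kappa$ with the following property. For every rational $\theta\in(0,1)$ and every $\epsilon>0$ there are arbitrarily large $X$ such that, with $H=X^\theta$,
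\[
\Var_{f_\kappa}(X;H)>X^{-\epsilon}H^{2a}(X/H)^{2\lambda-1}.
\]
In particular, for these $f_\kappa\in\mathcal F_{\alpha,\beta,k}$ the number $\Theta$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:class} cannot be increased.
\end{theorem}

These examples have measure zero.

\begin{theorem}\label{thm:random}
For almost every $\kappa$ and every $\epsilon>0$, the function $f_\kappa$ satisfies \eqref{eq:asym}, with some $\delta>0$, in the whole range $2\le H\le X^{1-\epsilon}$.
\end{theorem}

\begin{remark}
By \eqref{eq:asym}, $V_f(H)=\lim_{X\to\infty}\Var_f(X;H)$. Hence any expansion in $H$ that is valid for very large $X$, such as those in \cite[Theorems~2.1--2.3]{DD}, persists up to $X^{\Theta-\epsilon}$ with an extra error $O(H^{\omega-\delta})$. For $k=1$, and for $k=2$ with $\alpha<1/2$, the exponents \eqref{eq:ThetaRH} are the conditional ones of \cite{DD}, and the new point is their optimality. A function with $\alpha\ge1$ satisfies \eqref{eq:class} for every smaller $\alpha$, so it obeys \eqref{eq:asym} with $\omega=0$ for $H\le X^{1-\epsilon}$. This is new for $k=2$.
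\end{remark}

\subsection{Ideas of the proofs}
We expand the discrepancy in the frequencies $n/d^k$. In \cite{GMRR,DD} this sum is split according to the size of $d$. For small $d$ one must then count near coincidences $n_1/d_1^k\approx n_2/d_2^k$ with $n_1,n_2$ of any size. On the Lindel\"of hypothesis this count is what limits \cite{DD}: the exponents \eqref{eq:ThetaRH} already occur in their treatment of large $d$ \cite[Proposition~4.3]{DD}.

We split according to the size of both $d$ and $n$. The main term comes from $n\le X^{o(1)}$ and $d^k\le HX^{o(1)}$, where the spacing of Farey fractions gives a sufficient count. Each remaining block is a mean square of a zeta sum in $n$ times a Dirichlet polynomial in $d$. Where the zeta sum is large we use the Hal\'asz--Montgomery inequality on a sparse set, in the manner of \cite{MR}. The only loss is the possible contribution of a single ordinate $t$.

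To realize that loss, we choose the signs $\kappa_p$ to resonate at an ordinate where $\zeta$ is large, with a new ordinate at each of a sparse sequence of scales. Multiplicative functions that imitate different $p^{it}$ at different scales were used in \cite{MRT} to disprove the original form of Elliott's conjecture. Theorem~\ref{thm:log} uses Soundararajan's method \cite{S1,S2}. Theorem~\ref{thm:random} uses Bonami's inequality, a standard tool for random multiplicative functions since \cite{Halasz}.

\subsection{Plan of the paper}
Section~\ref{sec:param} sets up the decomposition, and Section~\ref{sec:prep} states three propositions. They are proved in Sections~\ref{sec:central}, \ref{sec:rest} and~\ref{sec:lower}. The theorems and corollaries are deduced in Section~\ref{sec:final}.

\section{Parameters used in the proofs}\label{sec:param}

The letter $\eta$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $k,\alpha,h,\epsilon,\eta$. We write $e(x)=e^{2\pi ix}$, and $n\sim N$ means $N\le n<2N$. The letters $D,N,E$ denote powers of two. We take $X$ large and $2\le H\le X$, and put
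\[
T:=X/H,\qquad \mathcal E:=H^{2a}T^{2\lambda-1},\qquad \|F\|^2:=\frac1X\int_X^{2X}|F(x)|^2dx .
\]
Then $\Var_f(X;H)=\|\Delta\|^2$, where
\[
\Delta(x):=\sum_{d\ge1}h(d)\Big(\Big\{\frac x{d^k}\Big\}-\Big\{\frac{x+H}{d^k}\Big\}\Big).
\]
For $D^k\le3X$ and $N\le X^4$ define the \emph{block}
\[
\Delta_{D,N}(x):=\sum_{d\sim D}\sum_{|n|\sim N}h(d)\,\frac{e(nH/d^k)-1}{2\pi in}\,e\Big(\frac{nx}{d^k}\Big).
\]
There are $O(\log^2X)$ blocks. Let $Y$ be the least power of two with $Y^k>3X$. For $d\ge Y$ the difference of fractional parts equals $-H/d^k$. For each $d<Y$, the Fourier modes with $|n|>X^4$ have norm $O(X^{-2})$ by Parseval's identity, because the period $d^k$ is $O(X)$. Therefore
\begin{equation}\label{eq:decomp}
\Big\|\Delta-\sum_{D,N}\Delta_{D,N}\Big\|\ll\frac1X+H\Big|\sum_{d\ge Y}\frac{h(d)}{d^k}\Big| .
\end{equation}
To each block we attach
\[
K:=\frac{D^k}N,\qquad U:=\frac XK,\qquad Z_N(t):=\sum_{n\sim N}n^{-1+it},\qquad B_D(t):=\sum_{d\sim D}h(d)d^{-ikt}.
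\]
Note that $N/3\le U\le X^5$ and $|Z_N(t)|\le1$.

\section{Preparation for the main theorems}\label{sec:prep}

Let $L\ge2$ satisfy $HL^2\le X$. Call a block \emph{central} if $N\le L$ and $D^k\le HL^2$. Let $\Delta^\sharp$ be the sum of the central blocks, and put
\[
\mathcal J_L:=\|\Delta^\sharp\|^2,\qquad \mathcal K_L:=\|\Delta-\Delta^\sharp\|^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Var_f(X;H)=\mathcal J_L+O\big(\mathcal K_L+\sqrt{\mathcal J_L\mathcal K_L}\big).
\end{equation}

\begin{proposition}\label{prop:central}
The following estimates hold uniformly in $X,H,L$.
\begin{enumerate}[label=(\alph*)]
\item For $f$ as in \eqref{eq:class},
\[
\mathcal J_L-V_f(H)\ll X^\eta\big(H^\omega L^{-1/5}+L^6H^\omega T^{-1/k}+L^6H^{2a}T^{-1}\big).
\]
For $f=\mu_k$ the factor $X^\eta$ may be replaced by $\log^2X$.
\item For almost every $\kappa$ and $f=f_\kappa$,
\[
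\mathcal J_L-V_f(H)\ll X^\eta H^\omega\big(L^{-1/5}+L^4T^{-1/(2k)}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:rest}
The following estimates hold uniformly in $X,H,L$.
\begin{enumerate}[label=(\alph*)]
\item Under the hypotheses of Theorem~\ref{thm:main}, there is $\gamma=\gamma(k,\alpha)>0$ such that $\mathcal K_L\ll X^\eta(H^\omega L^{-\gamma}+\mathcal E)$.
\item For almost every $\kappa$ and $f=f_\kappa$, we have $\mathcal K_L\ll X^\eta H^\omega L^{-1/2}$.
\item On RH, for $f=\mu_k$ and $H\le X^{1-\epsilon}$, we have $\mathcal K_L\ll(\log X)^{O_{k,\epsilon}(1)}H^{1/k}L^{-1/2}$.
\end{enumerate}
With the power of $L$ deleted, the bounds in (a) and (c) hold for $\Var_f(X;H)$ itself. In (a) this is so for all $2\le H\le X$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Fix $\theta\in(0,1)$, $\epsilon>0$, $P_0\ge|\beta|$, and the signs $\kappa_p$ for $p\le P_0$. There are arbitrarily large $X$ for which the remaining signs can be chosen so that $\Var_{f_\kappa}(X;H)>X^{-\epsilon}\mathcal E$, where $H=X^\theta$.
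\end{proposition}

\section{Proof of Proposition \ref{prop:central}}\label{sec:central}

\subsection{Farey fractions and random signs}
For non-zero integers $n_1,n_2$, put $\rho(u):=\min\{1,|n_1-n_2u^k|\}$.

\begin{lemma}\label{lem:farey}
Let $0<\rho_0\le1$. Let $u=e_1/e_2$ run over the reduced fractions in $(0,1]$ with $e_2\sim E$ and $\rho(u)\ne0$. Then, uniformly in $n_1,n_2$,
\[
\sum_u\min\Big\{1,\frac{\rho_0}{\rho(u)}\Big\}\ll\big(E^2\rho_0+E\rho_0^{1/k}\big)\log\frac2{\rho_0}.
\]
\end{lemma}

\begin{proof}
We claim that $O(E^2z+Ez^{1/k})$ of the fractions satisfy $\rho(u)\le z$. The lemma follows on summing over $z=2^j\rho_0\le2$ with weight $\rho_0/z$.

The claim is trivial for $z\ge1$. Let $z<1$, and suppose that such a fraction exists. Then $n_1,n_2$ have the same sign, say positive. Since $n_1e_2^k-n_2e_1^k$ is a non-zero integer, we have $z\ge(2E)^{-k}$, that is, $1\le2Ez^{1/k}$. With $\vartheta=(n_1/n_2)^{1/k}$,
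\[
|n_1-n_2u^k|\ge n_2\vartheta^{k-1}|\vartheta-u|\ge|\vartheta-u| .
\]
So the fractions lie in an interval of length $2z$. They are $(2E)^{-2}$-separated, and hence number at most $1+8E^2z\le2Ez^{1/k}+8E^2z$.
\end{proof}

For squarefree $m$ write $\kappa(m)=\prod_{p\mid m}\kappa_p$, and let $\nu(m)$ be the number of prime factors of $m$.

\begin{lemma}\label{lem:bonami}
Let the complex numbers $b_m$ be supported on squarefree $m\le Q^3$. For every $A>0$, the inequality
\[
\Big|\sum_mb_m\kappa(m)\Big|\le Q^\eta\Big(\sum_m|b_m|^2\Big)^{1/2}
\]
fails with probability $O_{A,\eta}(Q^{-A})$.
\end{lemma}

\begin{proof}
We may suppose that the $b_m$ are real. Bonami's inequality \cite{Bon} states that
\[
\mathbb E\Big|\sum_mb_m\kappa(m)\Big|^{2q}\le\Big(\sum_m(2q-1)^{\nu(m)}b_m^2\Big)^q
\]
for every integer $q\ge1$. Now use $(2q-1)^{\nu(m)}\ll_{q,\eta}Q^\eta$ and Markov's inequality with $q$ large.
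\end{proof}

\subsection{The diagonal terms}
Expand $\mathcal J_L$ as a sum over $(d_1,n_1,d_2,n_2)$. Write $d_i=ge_i$ with $(e_1,e_2)=1$. Then $n_1/d_1^k=n_2/d_2^k$ if and only if $n_i=le_i^k$ for an integer $l\ne0$, and the corresponding term is
\[
\frac{h(ge_1)\overline{h(ge_2)}}{(e_1e_2)^k}\,\frac{\sin^2(\pi lH/g^k)}{\pi^2l^2}
\ll\frac{g^{-2\alpha+\eta}}{(e_1e_2)^{k+\alpha-\eta}}\min\Big\{\frac1{l^2},\frac{H^2}{g^{2k}}\Big\}.
\]
Since $\sum_{l\ne0}\sin^2(\pi lu)/(\pi l)^2=\phi(u)$, the unrestricted sum of these terms is $V_f(H)$.

A term that is missing from $\mathcal J_L$ has $|l|e_i^k>L$ or $(ge_i)^k>HL^2$ for some $i$. Hence it has $|l|>L^{1/2}$, or $\max_ie_i^k>L^{1/2}$, or $g^k>HL$. In the first two cases we use
\[
\sum_gg^{-2\alpha+\eta}\min\Big\{\frac1{l^2},\frac{H^2}{g^{2k}}\Big\}\ll\frac{(|l|H)^{\omega+\eta}}{l^2},
\qquad \sum_{e^k>L^{1/2}}\frac1{e^{k+\alpha-\eta}}\ll L^{(a-1)/2+\eta}.
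\]
In the third case the sum of the minimum over $l$ is $O(H/g^k)$, and summing over $g$ gives $O(H(HL)^{\omega-1+\eta})$. As $a,\omega\le1/2$, the diagonal terms add up to
\[
V_f(H)+O(H^{\omega+\eta}L^{-1/5}).
\]
For $f=\mu_k$ one may take $\eta=0$ here.

\subsection{The off-diagonal terms}
By symmetry it is enough to consider $d_1\le d_2\sim D$. Put $u=d_1/d_2=e_1/e_2$ and $\rho_0=D^k/X$, so that $1/X\le\rho_0\le L^2/T\le1$. The two frequencies differ by $d_1^{-k}(n_1-n_2u^k)\ne0$. The term is therefore
\begin{equation}\label{eq:term}
\ll X^\eta\frac{D^{-2\alpha}u^{-\alpha}}{|n_1n_2|}\min\Big\{1,\frac{u^k\rho_0}{\rho(u)}\Big\}
\ll X^\eta\frac{LD^{-2\alpha}}{|n_1n_2|}\min\Big\{1,\frac{\rho_0}{\rho(u)}\Big\}.
\end{equation}
To see the second bound, note that $u^{-\alpha}\le4L$ if $u^k\ge1/(4L)$. Otherwise $\rho(u)\ge1/2$, because $|n_2|<2L$, and we use $u^{k-\alpha}\le1$. A fraction with $e_2\sim E$ arises from $O(D/E)$ pairs $(d_1,d_2)$, and $E\le D$. Also $\sum_{n_1,n_2}|n_1n_2|^{-1}\ll L$.

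\begin{proof}[Proof of Proposition \ref{prop:central}(a)]
By \eqref{eq:term} and Lemma~\ref{lem:farey}, the off-diagonal terms contribute
\[
\ll X^\eta L^2\log^2X\sum_{D^k\le HL^2}\big(D^{2-2\alpha}\rho_0+D^{1-2\alpha}\rho_0^{1/k}\big).
\]
The two summands are $(D^k)^{1+2a}/X$ and $(D^k)^{2a}/X^{1/k}$. They increase geometrically, so the sum is $O(L^4H^{2a}T^{-1}+L^2H^\omega T^{-1/k})$. For $f=\mu_k$ the factor $X^\eta$ is absent from \eqref{eq:term}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:central}(b)]
For squarefree $d_1,d_2$ we have $\kappa(d_1)\kappa(d_2)=\kappa(e_1e_2)$. For fixed $n_1,n_2,D$, the off-diagonal terms thus add up to $\sum_ub_u\kappa(e_1e_2)$. Here $b_u$ is independent of $\kappa$, and is at most $O(D/e_2)$ times the right side of \eqref{eq:term}. By Lemma~\ref{lem:farey},
\[
\sum_u|b_u|^2\ll X^\eta\Big(\frac{LD^{1-2\alpha}}{|n_1n_2|}\Big)^2\sum_{E\le D}\frac{E^2\rho_0+E\rho_0^{1/k}}{E^2}
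\ll X^\eta\Big(\frac{L^3H^\omega T^{-1/(2k)}}{|n_1n_2|}\Big)^2 .
\]
Each integer arises as $e_1e_2$ from $O(X^\eta)$ fractions. So for given $X,H,L$, Lemma~\ref{lem:bonami} shows that the whole off-diagonal sum is $O(X^\eta L^4H^\omega T^{-1/(2k)})$, except with probability $O_A(X^{-A})$.

Now let $Q$ be a power of two. The triples $(X,H,L)$ with $X\in[Q,2Q]$ fall into $O(\log^2Q)$ groups according to their set of central blocks. Within a group, the off-diagonal sum is a function of $X$ and $H$ whose partial derivatives are $Q^{O(1)}$, uniformly in $\kappa$. It is therefore enough to control it at $Q^{O(1)}$ triples. The union bound and the Borel--Cantelli lemma, applied along a sequence $\eta\to0$, finish the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:rest}}\label{sec:rest}

We use the mean value theorem, its discrete form, and the Hal\'asz--Montgomery inequality \cite[Theorems~9.1, 9.4 and~9.6]{IK}.

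\begin{lemma}\label{lem:mvt}
Let $F(t)=\sum_{n\le M}b_nn^{-it}$ and $S=\sum|b_n|^2$. Let $I$ be an interval of length $R\ge1$, and let $\mathcal T\subset I$ be $1$-separated. Then
\begin{gather*}
\int_I|F(t)|^2dt\ll(R+M)S,\qquad \sum_{t\in\mathcal T}|F(t)|^2\ll(R+M)S\log2M,\\
\sum_{t\in\mathcal T}|F(t)|^2\ll(M+|\mathcal T|R^{1/2})S\log2R .
\end{gather*}
\end{lemma}

\subsection{From blocks to Dirichlet polynomials}
Let $C_0=C_0(k)$ be a large constant, and put $I_U:=\{t:U/C_0\le|t|\le C_0U\}$. Let $W_U(t)=1/U$ on $I_U$ and $W_U(t)=(U+|t|)^{-4}$ elsewhere. Define
\[
\mathcal M_{D,N}:=\int_{\mathbb R}W_U(t)\,|Z_N(t)B_D(t)|^2dt .
\]

\begin{lemma}\label{lem:transfer}
We have $\|\Delta_{D,N}\|^2\ll\min\{1,H/K\}^2\mathcal M_{D,N}$.
\end{lemma}

\begin{proof}
The terms with $n>0$ add up to $(F(x+H)-F(x))/(2\pi i)$, where
\[
F(x)=\sum_{d\sim D}\sum_{n\sim N}\frac{h(d)}ne\Big(\frac{nx}{d^k}\Big).
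\]
Fix $\Psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[2^{-k},6]$, and put $\Phi(t)=\int_0^\infty\Psi(y/U)e(y)y^{-it}\,dy/y$. For $X\le x\le3X$, Mellin inversion gives
\[
F(x)=\frac1{2\pi}\int_{\mathbb R}\Phi(t)Z_N(t)B_D(t)x^{it}dt .
\]
After the substitution $y=Ue^v$, the phase in $\Phi(t)$ is $2\pi Ue^v-tv$. The second derivative test gives $\Phi(t)\ll U^{-1/2}$. For $t\notin I_U$ the first derivative has size $\gg U+|t|$, and two integrations by parts give $\Phi(t)\ll(U+|t|)^{-2}$. Hence $|\Phi|^2\ll W_U$, and Plancherel's theorem gives $X^{-1}\int_X^{3X}|F|^2\ll\mathcal M_{D,N}$.

The function $xF'(x)/(2\pi iU)$ has the same representation with $y\Psi(y)$ in place of $\Psi(y)$. So $X^{-1}\int_X^{3X}|F'|^2\ll K^{-2}\mathcal M_{D,N}$. We use the first estimate if $K\le H$. If $K>H$, we use the second, with $F(x+H)-F(x)=\int_0^HF'(x+v)\,dv$. The terms with $n<0$ are treated by complex conjugation, since $W_U$ is even.
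\end{proof}

\begin{lemma}\label{lem:mixed}
With $b=2/5$ we have
\[
\mathcal M_{D,N}\ll X^\eta\big(D^{1-2\alpha}N^{-b}+K^{2a}U^{2\lambda-1}\big).
\]
On the Lindel\"of hypothesis this holds with $b=1$.
\end{lemma}

\begin{proof}
Since $D^{2-2\alpha}=(KN)^{2a}\ll K^{2a}U$, the range $t\notin I_U$ contributes $O(X^\eta K^{2a}U^{-2})$. This is acceptable.

For fixed $\sigma\in[1/2,1)$, Perron's formula at height $2(x+|t|)$ gives
\[
\sum_{n\le x}n^{it}\ll\frac x{1+|t|}+x^\sigma(x+|t|)^{\lambda(\sigma)+\eta}.
\]
As $N\ll U$, it follows that $Z^*:=\max_{I_U}|Z_N|\ll X^\eta N^{\sigma-1}U^{\lambda(\sigma)}$. Taking $\sigma=1-a$, we obtain
\begin{equation}\label{eq:single}
(Z^*)^2D^{2-2\alpha}/U\ll X^\eta K^{2a}U^{2\lambda-1}.
\end{equation}
By Lemma~\ref{lem:mvt} and \eqref{eq:single}, the points $t\in I_U$ with $|Z_N(t)|\le V_0$ contribute
\[
\ll X^\eta\min\{V_0,Z^*\}^2(1+D/U)D^{1-2\alpha}\ll X^\eta\big(V_0^2D^{1-2\alpha}+K^{2a}U^{2\lambda-1}\big).
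\]
On the Lindel\"of hypothesis we take $V_0=Z^*\ll X^\eta N^{-1/2}$ and are done.

In general take $V_0=X^{\eta_1}N^{-1/5}$, where $\eta_1>0$ is small and fixed. It remains to treat $O(\log X)$ sets $\{t\in I_U:V\le|Z_N(t)|\le2V\}$ with $V_0\le V\le Z^*$. If such a $V$ exists, then $N\ge X^{5\eta_1}$, because $Z^*\le1$. Also $N\le U^{5/8}$, because van der Corput's second derivative test gives $Z^*\ll U^{1/2}/N$. Hence there is a positive integer $j\ll1/\eta_1$ with
\[
U^{5/6}\le N^j\le U^{5/4}.
\]
Indeed, take $j=2$ if $N\ge U^{5/12}$, and otherwise the least $j$ with $N^j\ge U^{5/6}$.

The integral of $|B_D|^2$ over one of these sets is $O(\sum_{t\in\mathcal T}|B_D(t)|^2)$ for some $1$-separated subset $\mathcal T$ of it. Lemma~\ref{lem:mvt}, applied to $Z_N^j$, gives $|\mathcal T|V^{2j}\ll X^\eta(U+N^j)N^{-j}$. Since $V\ge N^{-1/5}$,
\[
|\mathcal T|V^2\ll X^\eta N^{-2/5}(U+N^j)N^{-3j/5}\ll X^\eta N^{-2/5}U^{1/2}.
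\]
By the Hal\'asz--Montgomery inequality, the set contributes
\[
\ll X^\eta\frac{V^2}U\big(D+|\mathcal T|U^{1/2}\big)D^{1-2\alpha}\ll X^\eta\Big(\frac{(Z^*)^2D^{2-2\alpha}}U+\frac{D^{1-2\alpha}}{N^{2/5}}\Big).
\]
Now apply \eqref{eq:single} and recall that $\eta_1$ is arbitrary.
\end{proof}

\subsection{Coefficients with square-root cancellation}
Consider the condition
\begin{equation}\label{eq:sqrt}
\sum_{d\le x}h(d)d^{\alpha-it}\ll x^{1/2}\big(x(1+|t|)\big)^\eta\qquad(x\ge1,\ t\in\mathbb R).
\end{equation}
On RH it holds for $h=\mu$ and $\alpha=0$, by Perron's formula and the bound $1/\zeta(\sigma+it)\ll(1+|t|)^\eta$ for fixed $\sigma>1/2$ \cite[\S14.2]{Ti}.

It also holds for $h_\kappa$, for almost every $\kappa$. For this, apply Lemma~\ref{lem:bonami} to all integers $x\le Q$ and all $t\in Q^{-2}\mathbb Z$ with $|t|\le Q$. Then use the Borel--Cantelli lemma, and the trivial bound for the derivative in $t$.

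For $\mu$ we need a sharper bound on average. The proof adapts \cite{S1,S2}.

\begin{lemma}\label{lem:mobius}
Assume RH and fix $0<c\le1$. Let $D\le X$, and let $I\subset[-X^6,X^6]$ be an interval with $|I|\ge X^c$. Then
\[
\frac1{|I|}\int_I\Big|\sum_{d\sim D}\mu(d)d^{-it}\Big|^4dt\ll D^2(\log X)^{O_c(1)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (Smoothing).} Put $M(t)=D^{-1/2}\sum_d\mu(d)d^{-it}e^{-d/D}$, so that $|M(t)|\le D^{1/2}$. Let $\Psi$ be the trapezoidal function equal to $1$ on $[D,2D-1]$ and supported on $[D-\frac12,2D-\frac12]$. Then $\Psi(x)e^{x/D}=\int q(v)x^{-iv}dv$ with $q(v)\ll\min\{1,|v|^{-1},Dv^{-2}\}$, and
\[
D^{-1/2}\sum_{d\sim D}\mu(d)d^{-it}=\int_{\mathbb R}q(v)M(t+v)\,dv .
\]
The range $|v|>X^2$ contributes $O(1)$, and $\int|q|\ll\log X$. By Minkowski's inequality it suffices to bound the mean of $|M|^4$ over an interval $I\subset[-X^7,X^7]$ with $|I|\ge X^c$. By \eqref{eq:sqrt} we have $M(t)\ll X^\eta$ there. So the points $|t|\le X^{c/2}$ contribute $O(1)$, and we discard them.

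\emph{Step 2 (A pointwise bound).} Let $4\le y\le X^{c/2}$ and $\sigma_y=1/2+1/\log y$. We have
\[
M(t)=\frac1{2\pi i}\int_{(\sigma_y)}\frac{\Gamma(s)D^{s-1/2}}{\zeta(s+it)}\,ds .
\]
On RH, $\frac{\zeta'}{\zeta}(s)+\frac1{s-1}\ll\frac{\log(|\tau|+2)}{\sigma-1/2}$ for $s=\sigma+i\tau$ with $1/2<\sigma\le2$. Hence $1/\zeta(\sigma_y+i\tau)\ll(|\tau|+2)^{O(\log\log X)}$. By the decay of $\Gamma$, the part of the integral at height greater than $\log^2X$ is $O(1)$.

Selberg's formula \cite[\S14.21]{Ti} states that, on RH, for $|\tau|>2$, $4\le y\le\tau^2$ and $\sigma\ge\sigma_y$,
\[
\frac{\zeta'}\zeta(\sigma+i\tau)=-\sum_{n<y^2}\frac{\Lambda_y(n)}{n^{\sigma+i\tau}}
+O\bigg(y^{\frac12-\sigma}\Big(\Big|\sum_{n<y^2}\frac{\Lambda_y(n)}{n^{\sigma_y+i\tau}}\Big|+\log|\tau|\Big)\bigg),
\]
where $\Lambda_y(n)=\Lambda(n)\min\{1,\log(y^2/n)/\log y\}$. Integrate this over $\sigma\ge\sigma_y$. Proper prime powers contribute $O(\log\log X)$. We obtain an absolute constant $C_1\ge1$ such that
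\begin{equation}\label{eq:pointwise}
\log|M(t)|\le C_1\Big(\max_{j=1,2}\ \max_{|v|\le\log^2X}|P_j(t+v)|+\log\log X+\frac{\log X}{\log y}\Big).
\end{equation}
Here $P_j(\tau)=\sum_{p<y^2}b_j(p)p^{-1/2-i\tau}$, with coefficients that depend only on $y$ and satisfy $|b_j(p)|\le2$.

\emph{Step 3 (Large values).} Put $A=3C_1$. Let $C_2\log\log X\le V\le\log X$, where $C_2\ge A$ is large in terms of $c$, and take $y=X^{A/V}$. If $|M(t)|>e^V$, then \eqref{eq:pointwise} gives $|P_j(t+v)|\ge V/A$ for some $j$ and some $|v|\le\log^2X$.

Let $\ell=\lfloor cV/(2A)\rfloor$. The polynomial $P_j^\ell$ has length at most $X^c$, and the squares of its coefficients sum to at most $\ell!\,(\sum_{p<y^2}4/p)^\ell\le(5\ell\log\log X)^\ell$. By the discrete mean value theorem, the proportion of $t\in I$ with $|M(t)|>e^V$ is
\[
\ll\log^3X\,\Big(\frac{5A^2\ell\log\log X}{V^2}\Big)^\ell\le\log^3X\,\Big(\frac{5A}{C_2}\Big)^\ell\ll e^{-5V}\log^3X .
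\]
Since $|M(t)|\le X$, integrating this against $e^{4V}dV$ proves the lemma.
\end{proof}

\subsection{Summing the blocks}
Since $D^{1-2\alpha}\le(KN)^\omega$ and $\omega\le1/2$, for $\omega<b\le1$ we have
\begin{equation}\label{eq:shape}
\min\{1,H/K\}^2D^{1-2\alpha}N^{-b}\le H^\omega\min\{1,H/K\}^{3/2}N^{-(b-\omega)} .
\end{equation}
A block that is not central has $N>L$ or $K>HL$. For such a block, $\min\{1,H/K\}N^{-(b-\omega)}\le L^{-(b-\omega)}$. In each case below, the bound for $\mathcal K_L$ follows from \eqref{eq:decomp} and the triangle inequality on summing over these blocks. The bound for the variance follows on summing over all blocks.

\begin{proof}[Proof of Proposition \ref{prop:rest}]
(a) We have $\omega<2/5$ unless $k=2$ and $\alpha\le1/10$. So Lemma~\ref{lem:mixed} is available with some $b>\omega$, and we put $\gamma=b-\omega$. Next,
\[
K^{2a}U^{2\lambda-1}=\mathcal E\,(K/H)^{1+2a-2\lambda},\qquad 0<1+2a-2\lambda\le2 .
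\]
Lemma~\ref{lem:transfer} and \eqref{eq:shape} now give
\[
\|\Delta_{D,N}\|^2\ll X^\eta\big(H^\omega\min\{1,H/K\}N^{-\gamma}+\mathcal E\big).
\]
The square of the right side of \eqref{eq:decomp} is $\ll H^2X^{2a-2+\eta}=X^\eta H^{2a}T^{2a-2}\le X^\eta\mathcal E$.

(b) Assume \eqref{eq:sqrt}. Then $B_D(t)\ll D^{1/2-\alpha}(X(1+|t|))^\eta$. Also $U^{-1}\int_{I_U}|Z_N|^2\ll1/N$ by Lemma~\ref{lem:mvt}, and the range $t\notin I_U$ contributes $O(X^\eta D^{1-2\alpha}U^{-3})$ to $\mathcal M_{D,N}$. Thus
\begin{equation}\label{eq:Msqrt}
\mathcal M_{D,N}\ll X^\eta D^{1-2\alpha}/N,
\end{equation}
and we use \eqref{eq:shape} with $b=1$. By partial summation, the square of the right side of \eqref{eq:decomp} is $\ll H^2X^{\omega-2+\eta}\le X^\eta H^\omega/T$. This is acceptable because $T\ge L^2$.

(c) Now \eqref{eq:sqrt} holds and $T\ge X^\epsilon$, so the last error is $O(H^{1/k}T^{-1/2})$. If $U<X^{\epsilon/2}$, then $H/K=U/T\le X^{-\epsilon/2}$. The factor $X^\eta$ in \eqref{eq:Msqrt} is then absorbed by the spare factor $(H/K)^{1/2}$ in \eqref{eq:shape}.

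Let $U\ge X^{\epsilon/2}$. The range $t\notin I_U$ contributes $O(X^\eta DU^{-3})=O(D/N)$ to $\mathcal M_{D,N}$. For $t\in I_U$, Perron's formula and $N\ll U$ give
\[
N^{1/2}Z_N(t)\ll\log X+\int_{|v|\le2C_0U}\frac{|\zeta(\frac12+i(v-t))|}{1+|v|}\,dv .
\]
The bound $\int_0^R|\zeta(\frac12+it)|^4dt\ll R\log^4R$ \cite[\S7.6]{Ti} therefore yields $U^{-1}\int_{I_U}|Z_N|^4\ll N^{-2}\log^8X$. By Lemma~\ref{lem:mobius} and the Cauchy--Schwarz inequality, $\mathcal M_{D,N}\ll(\log X)^{O(1)}D/N$. We conclude by \eqref{eq:shape} with $b=1$.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

In this section $\eta$ is fixed and small in terms of $\theta,\epsilon,k$, and $A$ is arbitrarily large. Implied constants may depend on $\theta,\beta,P_0,A$, but not on the signs. Choose a large $T$ with
\[
|\zeta(1-a+iT)|\ge T^{\lambda-\eta},
\]
as we may by the definition of $\lambda$. Put $X=T^{1/(1-\theta)}$ and $H=X/T=X^\theta$. Fix a non-zero function $\Psi\ge0$ in $C_c^\infty(1,2)$, and define
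\[
J(v):=\int\Big\{\frac uv\Big\}\Psi(u)u^{-iT}du,\qquad \mathcal I(\kappa):=\sum_{d^k\le3X}h_\kappa(d)J(d^k/X).
\]
Repeated integration by parts shows that
\begin{equation}\label{eq:Jsmall}
J(v)\ll v^{-1}T^{-A}\quad(v\ge2),\qquad\qquad J(v)\ll T^{-A}\quad(v\le1/T).
\end{equation}
In the first case $\{u/v\}=u/v$. In the second we expand $\{u/v\}$ in its Fourier series. The $n$-th phase then has derivative $2\pi n/v-T/u$, which has size $\gg(1+|n|)T$.

\medskip\noindent
\textbf{Step 1 (A test function).} We show that
\begin{equation}\label{eq:test}
\mathcal I(\kappa)\ll\Var_{f_\kappa}(X;H)^{1/2}+X^{-10}.
\end{equation}
Let $R(x)=\sum_dh_\kappa(d)\{x/d^k\}$. Then $R(x)\ll x$ and $\Delta(x)=R(x)-R(x+H)$. Put
\[
G(x)=\Psi(x/X)(x/X)^{-iT},\qquad G^*(x)=\sum_{j\ge0}G(x-jH).
\]
We have $G^*(x)-G^*(x-H)=G(x)$, and $G^*(x)=0$ for $x\le X$. Hence
\[
\int_X^{2X}\Delta(x)G^*(x)\,dx=\int_X^{2X}R(x)G(x)\,dx-\int_{2X}^{2X+H}R(x)G^*(x)\,dx .
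\]
By \eqref{eq:Jsmall}, the first integral on the right is $X\mathcal I(\kappa)+O(X^2T^{-A})$.

Where $G(x-jH)\neq0$, the phase $-\frac T{2\pi}\log(x-jH)$ has a monotonic derivative in $j$ that lies in $[\frac1{4\pi},\frac1{2\pi}]$. The Kusmin--Landau inequality and partial summation give $G^*\ll1$. For $x\ge2X$ the sum defining $G^*$ may be extended to all $j\in\mathbb Z$, and Poisson summation gives
\[
|G^*(x)|\le T\sum_{l\in\mathbb Z}\Big|\int\Psi(u)u^{-iT}e(-lTu)\,du\Big|\ll T^{-A},
\]
because $|1/u+2\pi l|\gg1+|l|$. Now \eqref{eq:test} follows from the Cauchy--Schwarz inequality.

\medskip\noindent
\textbf{Step 2 (The weight of one prime).} Let $m$ run over the divisors of $\prod_{p\le P_0}p$, and put
\[
J_0(v):=\sum_mh_\kappa(m)J(vm^k),\qquad \Phi(v):=v^{a+iT}J_0(v).
\]
These functions depend only on the signs that have been fixed. For $0<\Re s<1$ we have $\int_0^\infty\{y\}y^{-s-1}dy=-\zeta(s)/s$. Therefore
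\begin{equation}\label{eq:mellin}
\int_0^\infty J_0(v)v^{s-1}dv=-\frac{\zeta(s)}s\prod_{p\le P_0}\Big(1+\frac{h_\kappa(p)}{p^{ks}}\Big)\int\Psi(u)u^{s-iT}du .
\end{equation}
On the line $\Re s=a$ we have $|h_\kappa(p)p^{-ks}|=|r(p)|/p<1$, so the product has size $\asymp1$. The last integral decays faster than any power of $|s-iT|$. The functional equation gives $|\zeta(a+it)|\asymp|t|^{1/2-a}|\zeta(1-a+it)|$ for $|t|\ge1$.

Put $S=T^{\lambda-1/2-a}$. Mellin inversion on $\Re s=a$, and \eqref{eq:mellin} at $s=a+iT$, give respectively
\[
v\Phi'(v)\ll ST^\eta,\qquad\qquad \Big|\int_0^\infty\Phi(v)\frac{dv}v\Big|\gg ST^{-\eta}.
\]
By \eqref{eq:Jsmall}, the part of the integral outside $[c/T,2]$ is $O(T^{-A})$, for a suitable $c=c(P_0,k)>0$. So $|\Phi(v_0)|\ge2ST^{-2\eta}$ for some $v_0\in[c/T,2]$. It follows that
\[
|\Phi(v)|\ge ST^{-2\eta}\qquad\text{for }v_0\le v\le v_0(1+T^{-4\eta}).
\]

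Let $\mathcal P$ be the set of primes $p$ for which $p^k/X$ lies in this interval. They have size $\asymp P:=(Xv_0)^{1/k}\gg H^{1/k}$. By Hoheisel's theorem \cite[Chapter~10]{IK}, there is $\vartheta<1$ such that $(x,x+y]$ contains $\gg y/\log x$ primes when $x$ is large and $x^\vartheta\le y\le x$. As $\eta$ is small, $|\mathcal P|\gg PT^{-5\eta}$. Since $P^{1-\alpha}=(Xv_0)^a$, we obtain
\begin{equation}\label{eq:linear}
\sum_{p\in\mathcal P}p^{-\alpha}|J_0(p^k/X)|\gg P^{1-\alpha}v_0^{-a}ST^{-7\eta}=X^aST^{-7\eta}=\mathcal E^{1/2}T^{-7\eta}.
\end{equation}

\medskip\noindent
\textbf{Step 3 (Choosing the signs).} By taking the signs of either the real or the imaginary parts, we find $b_p=\pm1$ such that $|\sum_{p\in\mathcal P}b_pp^{-\alpha}J_0(p^k/X)|$ is at least half the left side of \eqref{eq:linear}. For $z\in[-1,1]$, let the $\kappa_p$ with $p>P_0$ be independent random signs, with mean $zb_p$ if $p\in\mathcal P$ and mean $0$ otherwise.

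Then $\mathbb E\,\mathcal I(\kappa)$ is a polynomial $F(z)$. Its degree is $O(1)$, since an integer $d$ with $d^k\le3X$ has $O(1)$ prime factors in $\mathcal P$. Its linear term comes from the integers $d=pm$ with $p\in\mathcal P$. By \eqref{eq:Jsmall},
\[
F'(0)=-\beta\sum_{p\in\mathcal P}b_pp^{-\alpha}J_0(p^k/X)+O(X^{-10}).
\]
For polynomials of bounded degree, $|F'(0)|\ll\max_{[-1,1]}|F|$. This maximum is at most the largest value of $|\mathcal I(\kappa)|$ over the free signs. Hence some choice of them has $|\mathcal I(\kappa)|\gg\mathcal E^{1/2}T^{-7\eta}$. By \eqref{eq:test}, that choice has $\Var_{f_\kappa}(X;H)\gg\mathcal ET^{-14\eta}$. The proposition follows when $14\eta<\epsilon$. \qed

\section{Proofs of the main theorems and corollaries}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound \eqref{eq:upper} is contained in Proposition~\ref{prop:rest}. Let $H\le X^{\Theta-\epsilon}$. Then $T\ge X^\epsilon$, and \eqref{eq:Theta} gives
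\[
H^{2a}T^{-1}\le\mathcal E=H^\omega(H/X^\Theta)^{1-2\lambda+2a-\omega}\le H^\omega X^{-\epsilon/2}.
\]
Take $L=X^{\epsilon/(20k)}$. By part (a) of Propositions~\ref{prop:central} and~\ref{prop:rest}, both $\mathcal J_L-V_f(H)$ and $\mathcal K_L$ are $O(H^\omega X^{-3\delta})$ for some $\delta>0$. Since $V_f(H)\ll H^{\omega+\eta}$, the result follows from \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For fixed $X$ and $H$, the series for $\Delta(x)$ converges uniformly in $\kappa$ and $x\in[X,2X]$. So $\Var_{f_\kappa}(X;H)$ is continuous in $\kappa$. For rational $\theta\in(0,1)$ and $j\ge1$, consider the set of $\kappa$ such that $\Var_{f_\kappa}(X;X^\theta)>X^{-1/j}\mathcal E$ for some $X>j$. It is open, and by Proposition~\ref{prop:lower} it is dense. By Baire's theorem, the intersection of these sets is a dense $G_\delta$ set.

If $\theta>\Theta$, then $\mathcal E$ exceeds $H^\omega$ by a fixed power of $X$. This proves the last assertion.
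\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We have $T\ge X^\epsilon$. Take $L=X^{\epsilon/(20k)}$ again, and insert part (b) of Propositions~\ref{prop:central} and~\ref{prop:rest} into \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
It remains to evaluate $V_f(H)$. Put $z_p=h(p)p^{-k}$. In the two cases of the definition of the class, $\sum_gw(g)g^{2\alpha-s}$ equals
\[
\prod_p\Big(1+2\Re z_p+\frac{|r(p)|^2}{p^s}\Big)\qquad\text{or}\qquad
\prod_p\frac{1-|z_p|^2}{|1-z_p|^2}\Big(1-\frac{|r(p)|^2}{p^s}\Big)^{-1}.
\]
Each is of the form $\zeta(s)^{|\beta|^2}G_f(s)$, where $G_f$ converges absolutely for $\Re s>1/2$. Every Euler factor is positive at $s=1$. In the first case this is because it exceeds $|1+z_p|^2$ when $z_p\ne0$. In the second, \eqref{eq:class} forces $|r(p)|\le1$. So $G_f(1)>0$. The Selberg--Delange method \cite[Chapter~II.5]{Ten} gives
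\[
\sum_{g\le x}w(g)g^{2\alpha}\sim\frac{G_f(1)}{\Gamma(|\beta|^2)}\,x(\log x)^{|\beta|^2-1}.
\]
It also gives an upper bound of the same order with $|w(g)|$ in place of $w(g)$, because $w(g)\ll|h(g)|^2$.

Let $y=H^{1/k}$, and let $M$ be large and fixed. The terms of \eqref{eq:V} with $g\notin[y/M,My]$ contribute $O(M^{2\alpha-1}H^\omega(\log H)^{|\beta|^2-1})$. On the remaining range $\phi((y/g)^k)$ has total variation $O(M^k)$, and we use partial summation. Letting $H\to\infty$ and then $M\to\infty$ gives the asymptotic formula, with
\begin{equation}\label{eq:Cf}
C_f=\frac{G_f(1)}{\Gamma(|\beta|^2)k^{|\beta|^2}}\int_0^\infty\frac{\phi(v)}{v^{1+\omega}}\,dv
=\frac{G_f(1)}{\Gamma(|\beta|^2)k^{|\beta|^2}}\cdot\frac{2\zeta(\omega-1)}{\omega(\omega-1)} .
\end{equation}
The integral is evaluated by parts, using $\int_0^\infty(\frac12-\{v\})v^{-s-1}dv=\zeta(s)/s$ for $-1<s<0$.

If $|\beta|^2$ is an integer, the elementary estimate in the generalized divisor problem gives $\sum_{g\le x}w(g)g^{2\alpha}=xQ(\log x)+O(x^{1-\delta'})$, for a polynomial $Q$ and some $\delta'>0$. The same argument, with $M$ a small power of $H$, gives the second assertion.
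\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kfree}]
Apply Corollary~\ref{cor:class} with $h=\mu$, $\alpha=0$ and $\beta=1$. Here $G_f(1)=\prod_p(1-2p^{-k}+p^{-1})(1-p^{-1})$, so $C_f=c_k$. The bound $\lambda\le13/(42k)$ gives $\Theta\ge(21k-13)/(21k+8)$. On RH we use \eqref{eq:ThetaRH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The upper bound is contained in Proposition~\ref{prop:rest}. For the asymptotic formula, take $\epsilon=1/(k+1)$ and $L=(\log X)^A$. Choose $A\ge15$ so large that Proposition~\ref{prop:rest}(c) gives $\mathcal K_L\ll H^{1/k}/\log^2X$. If $H^{1+1/k}\le X(\log X)^{-6A-3}$, then Proposition~\ref{prop:central}(a) gives $\mathcal J_L=V_{\mu_k}(H)+O(H^{1/k}/\log X)$. Now use \eqref{eq:CS} and $V_{\mu_k}(H)\sim c_kH^{1/k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sigma}]
Apply Theorem~\ref{thm:main} with $k=1$, $\alpha=1/2$ and $h(d)=d^{-1/2}$. Then $\Theta\ge29/71$, with $\Theta=1/2$ on RH, and
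\[
V_f(H)=\frac{\zeta(3/2)^2}{\zeta(3)}\sum_g\frac{\phi(H/g)}g,\qquad \phi(u)=\frac16-\sum_{l\ge1}\frac{\cos2\pi lu}{\pi^2l^2}.
\]
The terms with $g\notin[H^\eta,H^{1-\eta}]$ contribute $O(1+\eta\log H)$, with an absolute constant. For fixed $l$ and $\eta$, van der Corput's derivative tests \cite[Chapter~V]{Ti} show that the sum of $e(lH/g)/g$ over the remaining $g$ is $o(1)$. The Fourier series converges absolutely, so $\sum_g\phi(H/g)/g\sim\frac16\log H$.
\end{proof}

\end{document}
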